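\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{qst}[defn]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GGS}{\mathsf{GGS}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\bp}{Bas}
\DeclareMathOperator{\id}{id}

\title{Periodic GGS-groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\GGS$-groups generalise the infinite $p$-groups of Gupta and Sidki. We prove that a periodic $\GGS$-group need not have intermediate growth: for every prime $p$ there are $\GGS$-groups of degree a power of $p$ that are $p$-groups of exponential growth. Among the periodic multi-$\GGS$-groups of large prime degree, exponential growth turns out to be the typical behaviour. We also exhibit periodic $\GGS$-groups of prime degree that have linear inverted orbit growth, and whose Basilica groups are periodic and of exponential growth.
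\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent Two of the best known solutions to the general Burnside problem act on rooted trees: the first Grigorchuk group \cite{Gri80} and the Gupta--Sidki $p$-groups \cite{GS83}. The former has intermediate word growth \cite{Gri84}. The growth of the latter is a long-standing open problem.

The Gupta--Sidki groups and the second Grigorchuk group belong to the family of \emph{$\GGS$-groups}. A member of this family acts on the $m$-regular rooted tree and is generated by two automorphisms,
\[
 a=(0\;1\;\dots\;m-1)\qquad\text{and}\qquad b=(b,a^{f(1)},\dots,a^{f(m-1)}),
\]
for some \emph{defining vector} $f$. If $m$ is a prime and $f$ is allowed to run through a vector space of dimension $r$, one obtains a \emph{multi-$\GGS$-group of rank $r$}. It is known exactly which of these groups are periodic when $m$ is a prime power \cite{Vov00,AKT16}. It is natural to ask whether the periodic ones all have intermediate growth.

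The known results on related groups suggest that they do. Bartholdi and Šunić \cite{BS01} proved intermediate growth for a large class of periodic spinal groups. The Fabrykowski--Gupta group, a $\GGS$-group that is not even periodic, has intermediate growth \cite{FG85,BP09}, and Francoeur \cite{Fra20} extended this to further spinal groups on the ternary tree. Groups generated by bounded automata can have exponential growth, as the Basilica group shows \cite{GZ02}, but there it comes from a free subsemigroup. Petschick and Rajeev \cite[Section~3.5]{PR23} investigated how growth behaves under their Basilica operation $G\mapsto\bp_s(G)$. Their examples of exponential growth all start from an element of infinite order.

We show that the question has a negative answer.

\begin{theorem}\label{thm:primary}
Let $p$ be a prime. Suppose that $p^{n-2}\geq43$, or that $p\geq43$ and $n=2$. Then there is a $\GGS$-group acting on the $p^n$-regular rooted tree that is a $p$-group of exponential growth.
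\end{theorem}

On trees of prime degree the phenomenon is widespread. In the next theorem, groups are counted by their spaces of defining vectors.

\begin{theorem}\label{thm:multi}
Let $p\geq47$ be a prime, and consider multi-$\GGS$-groups acting on the $p$-regular rooted tree.
\begin{enumerate}[(i)]
\item There is a periodic one of rank $2$ that has exponential growth.
\item Every one of rank $r>\frac{41}{42}(p-1)$ has exponential growth. This applies to the largest periodic one, which contains the Gupta--Sidki $p$-group.
\item For $43\leq r\leq p-2$, the proportion of the periodic ones of rank $r$ that have exponential growth exceeds $1-p^{42-r}/(p-1)$.
\end{enumerate}
In particular, as $p\to\infty$, the proportion of periodic multi-$\GGS$-groups that have exponential growth tends to $1$.
\end{theorem}

All these groups are generated by bounded automata, so they are amenable \cite{BKN10}. The periodic groups in Theorem~\ref{thm:multi} are also just infinite branch groups \cite{AKT16}. To our knowledge, no periodic group generated by bounded automata was previously known to have exponential growth. Periodic groups of exponential growth of other kinds are of course known. They include non-amenable branch groups \cite{KS22}, permutational wreath products over the direct square of the first Grigorchuk group \cite{BE17}, and simple amenable groups \cite{Zha26}.

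Both theorems rest on a single defining vector with entries $0$ and $\pm1$, see Definition~\ref{def:pattern}. For a prime $p\geq43$ it defines a $\GGS$-group $\mathcal H_p$ of degree $p$. Inverted orbits, introduced by Bartholdi and Erschler \cite{BE12}, are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:basilica}
Let $p\geq43$ be a prime.
\begin{enumerate}[(i)]
\item The group $\mathcal H_p$ is a $p$-group with linear inverted orbit growth.
\item For every $s\geq2$, the Basilica group $\bp_s(\mathcal H_p)$ is a $p$-group of exponential growth.
\end{enumerate}
\end{theorem}

By contrast, the inverted orbit growth of the first Grigorchuk group is sublinear \cite{BE12}. Our method does not determine the growth of $\mathcal H_p$ itself, nor that of the Gupta--Sidki groups.

We outline the argument. Proofs of intermediate growth show that long words lose a definite share of their directed letters on passing to sections. In a periodic group some loss is unavoidable for high powers of a fixed word. We construct arbitrarily long words that suffer no loss at all. In these words the powers of $a$ repeat with period $9$, but the exponents of $b$ follow an aperiodic recursion, similar to that of a digit-sum sequence. The aperiodic part cancels wherever it would affect a relevant section, so these sections are words of the same kind. Each occurrence of $b$ then ends up at a vertex of its own. A further generator, inserted or omitted after each occurrence, records one bit at that vertex. This last step is the lamplighter argument of \cite{BE12}. The new ingredient is the construction of the words.

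The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:periodic} deals with periodicity. Section~\ref{sec:criterion} contains the construction, in the form of a general criterion for exponential growth. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries and Main Definitions}\label{sec:prelim}

\noindent We write $[i,j]$ for an interval in $\Z$. Let $m\geq2$ and $X=\Z/m\Z$, and let $T=X^*$ be the $m$-regular rooted tree. Automorphisms act on the left. The \emph{section} $g|_v$ of $g\in\Aut(T)$ at a vertex $v$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that
\[
 (gh)|_v=g|_{h(v)}\,h|_v .
\]
If $g$ fixes the first layer, we write $g=(g|_0,\dots,g|_{m-1})$. We denote by $\overline0$ the ray $000\dots$, and by $a$ the automorphism that acts on the first layer as $x\mapsto x+1$ and has trivial sections there.

\begin{defn}
For a function $f\colon X\setminus\{0\}\to X$, define the \emph{directed automorphism}
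\[
 b_f=(b_f,a^{f(1)},\dots,a^{f(m-1)}).
\]
The map $f\mapsto b_f$ is an injective homomorphism from the additive group of all such functions to $\Aut(T)$. For a non-zero subgroup $V$ of that additive group, put
\[
 G_V=\langle a,\ b_f\mid f\in V\rangle .
\]
If $V$ is generated by $f$, then $G_V$ is the \emph{$\GGS$-group} of degree $m$ with defining vector $f$. If $m$ is a prime, then $G_V$ is a \emph{multi-$\GGS$-group} of rank $\dim V$.

We call $f$ \emph{balanced} if $\sum_{x\in Y\setminus\{0\}}f(x)=0$ for every subgroup $Y$ of $X$.
\end{defn}

\begin{defn}[{\cite[Section 2]{PR23}}]\label{def:bas}
Let $s\geq2$. Injective endomorphisms $\beta_0,\dots,\beta_{s-1}$ of $\Aut(T)$ are defined recursively as follows. For $i\neq0$,
\[
 \beta_i(g)=(\beta_{i-1}(g),\id,\dots,\id).
\]
The automorphism $\beta_0(g)$ acts on the first layer as $g$ does, and $\beta_0(g)|_x=\beta_{s-1}(g|_x)$ for $x\in X$. The \emph{$s$-th Basilica group} of $G\leq\Aut(T)$ is
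\[
 \bp_s(G)=\langle\beta_0(G),\dots,\beta_{s-1}(G)\rangle .
\]
\end{defn}

If $m$ is a power of a prime $p$, then $G_V$ and $\bp_s(G_V)$ act on every layer as $p$-groups. So they are $p$-groups whenever they are periodic.

\begin{lemma}[{\cite[Lemma 3.8]{PR23}}]\label{lem:commute}
If $g,h\in\Aut(T)$ fix $\overline0$ and $i\neq j$, then $\beta_i(g)$ and $\beta_j(h)$ commute.
\end{lemma}

\begin{proof}
The automorphism $\beta_i(g)$ fixes $\overline 0$, and it moves only vertices of the form $0^nxw$ with $x\neq0$ and $n\equiv i \pmod s$. Hence $\beta_i(g)$ and $\beta_j(h)$ have disjoint supports.
\end{proof}

A finitely generated group has \emph{exponential growth} if, for some $C>1$, its ball of radius $n$ has at least $C^n$ elements for all $n$. This does not depend on the finite generating set, and it passes to finitely generated overgroups.

The \emph{inverted orbit} of a word $t_1\cdots t_n$ in automorphisms of $T$ is the set of rays $\{t_1\cdots t_j(\overline0)\mid j\in[0,n]\}$. A finitely generated subgroup of $\Aut(T)$ has \emph{linear inverted orbit growth} if there is a constant $C$ such that, for every $n$, some word of length at most $Cn$ in its generators has an inverted orbit with at least $n$ elements.

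We now introduce the vector behind all our examples.

\begin{defn}\label{def:pattern}
Let $I=[-21,21]\setminus\{0\}$, and define $e\colon I\to\Z$ by
\[
 e(x)=\begin{cases}
 \phantom{-}1&\text{if } x\in[15,21]\cup\{-15,-8\},\\
 -1&\text{if } x\in[8,14]\cup\{-16,-9\},\\
 \phantom{-}0&\text{otherwise.}
 \end{cases}
\]
For a prime $p\geq43$, the elements of $I$ are distinct and non-zero modulo $p$. Extending $e$ by zero gives a defining vector $e_p$ of degree $p$. We write $\mathcal H_p=\langle a,b_{e_p}\rangle$.
\end{defn}

The values of $e$ add up to $0$, so $e_p$ is balanced.

\section{Periodicity}\label{sec:periodic}

\noindent We take sections of words letter by letter. For a word $w=t_1\cdots t_n$ and $x\in X$,
\[
 w|_x=t_1|_{x_1}\cdots t_n|_{x_n},\qquad\text{where } x_n=x\text{ and }x_{j-1}=t_j(x_j).
\]
We say that $t_j$ is \emph{read at} $x_j$. Suppose that all letters act on $X$ by translations, and that $w$ acts as translation by an element $r$ of order $k$. Then $w^k$ fixes the first layer, and we call the words $w^k|_x$, for $x\in X$, the \emph{descendants} of $w$. In each descendant, the $k$ copies of a given letter of $w$ are read at the $k$ elements of one coset of $\langle r\rangle$. The element $w$ has finite order if all its descendants do.

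The following proposition is known in the cases we need \cite{GS83,Vov00,AKT16}. We include the short proof, which follows Gupta and Sidki.

\begin{prop}\label{prop:periodic}
If every element of $V$ is balanced, then $G_V$ is periodic. If $m$ is a prime, the converse holds.
\end{prop}

\begin{proof}
Let $w$ be a word in powers of $a$ and $\ell$ directed letters $b_f$ with $f\in V$. Let $r\in X$ be its total exponent in $a$. We use induction on $\ell$, the case $\ell=0$ being clear. A directed letter of $w$ contributes a directed letter to a descendant exactly when one of its copies is read at $0$. So every descendant has at most $\ell$ directed letters, and by induction we need only consider a descendant $w'$ with exactly $\ell$ of them.

If $r=0$, then all directed letters were read at $0$. Thus $w'$ lies in the finite group $\{b_f\mid f\in V\}$. This settles the case $r=0$.

If $r\neq0$, then the copies of each directed letter were read at the elements of $\langle r\rangle$. Since the vectors are balanced, $w'$ has total exponent $0$ in $a$. It has finite order by the first case.

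Conversely, let $m=p$ be a prime, and let $f\in V$ have non-zero sum. Consider a word with one directed letter $b_f$ and non-zero total exponent in $a$. Its descendants are words of the same kind. If its order were finite, it would therefore be divisible by every power of $p$, which is absurd.
\end{proof}

For the second Basilica groups of the Gupta--Sidki groups, the next statement is due to Petschick \cite{Pet23}.

\begin{prop}\label{prop:basperiodic}
Let $m=p$ be a prime and let $G_V$ be periodic. Then $\bp_s(G_V)$ is periodic for every $s\geq2$.
\end{prop}

\begin{proof}
Consider words in the \emph{finitary letters} $\beta_i(a^k)$ and the \emph{directed letters} $\beta_i(b_f)$, $f\in V$. We call $i$ the \emph{type} of such a letter. By Definition~\ref{def:bas}, sections are formed by the following rules.
\begin{itemize}
\item A letter of type $i\neq0$ changes its type to $i-1$ if it is read at $0$. Otherwise it is deleted.
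\item A finitary letter of type $0$ is deleted.
\item The letter $\beta_0(b_f)$ becomes $\beta_{s-1}(b_f)$ if it is read at $0$, and $\beta_{s-1}(a^{f(x)})$ if it is read at $x\neq0$.
\end{itemize}
Let $r_i(w)\in\F_p$ be the sum of the exponents of the finitary letters of type $i$ in $w$. Then $w$ acts on $X$ as translation by $r_0(w)$. Say that the type $i$ is \emph{void} in $w$ if $w$ has no finitary letter of that type.

Suppose that some word has infinite order. Choose such a word $w_0$ with the least possible number $\ell$ of directed letters. The finitary letters generate a finite group, so $\ell\geq1$. Descendants never have more directed letters than the original word. Hence there are words $w_1,w_2,\dots$ of infinite order, each a descendant of the previous one, and each with exactly $\ell$ directed letters.

Consecutive terms $w,w'$ of this sequence have the following properties.
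\begin{enumerate}[(a)]
\item If a type $i\neq0$ is void in $w$, then $i-1$ is void in $w'$.
\item If $r_0(w)=0$, then $s-1$ is void in $w'$.
\item If $r_0(w)\neq0$, or if $0$ is void in $w$, then $r_{s-1}(w')=0$ and $r_{i-1}(w')=r_i(w)$ for all $i\neq0$.
\end{enumerate}
Property (a) is clear. In (b), all directed letters must have been read at $0$, so no new finitary letter is created. For (c), assume first that $r_0(w)\neq0$. Then every letter of $w$ is read once at each element of $X$, and the claim follows because all $f\in V$ have sum $0$. If instead $0$ is void in $w$, all letters are read at the same vertex. This vertex is $0$ since $\ell\geq1$, and the claim follows again.

By (a) and (b), the number of void types never decreases along the sequence. It increases strictly at any step where $r_0(w)=0$ and $0$ is not void in $w$. This happens only finitely often, so eventually (c) applies at every step. After $s$ further steps all the $r_i$ vanish, and they remain zero. By (a) and (b), after another $s$ steps all types are void.

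We have reached a word of infinite order in directed letters alone. But by Lemma~\ref{lem:commute} these letters generate a finite abelian group, a contradiction.
\end{proof}

\section{A criterion for exponential growth}\label{sec:criterion}

\begin{defn}\label{def:triple}
A triple $(\ba,\bb,\bc)$ of automorphisms of $T$ is \emph{admissible} if $\bb$ has finite order, $\bc\neq\id$, and there are vertices $v_x$ for $x\in\Z$, not necessarily distinct, such that:
\begin{enumerate}
\item $\ba(v_x)=v_{x+1}$ and $\ba|_{v_x}=\id$ for all $x\in\Z$;
\item $\bb$ and $\bc$ fix $v_x$ for all $x\in[-21,21]$;
\item $\bb|_{v_0}=\bb$ and $\bc|_{v_0}=\bc$;
\item $\bb|_{v_x}=\ba^{e(x)}$ and $\bc|_{v_x}=\id$ for all $x\in I$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:criterion}
Let $(\ba,\bb,\bc)$ be admissible, and let $N$ be the order of $\bb$. For every $n$, the ball of radius $(N+21)n$ in $\langle\ba,\bb,\bc\rangle$ has at least $2^n$ elements. In particular, this group has exponential growth.
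\end{theorem}

\subsection{The positions}

Define $9$-periodic sequences $u,\Delta\colon\Z\to\Z$, with $\Delta(j)=u(j+1)-u(j)$, by the following table.
\[
\begin{array}{c|rrrrrrrrr}
 j&0&1&2&3&4&5&6&7&8\\\hline
 u(j)&-15&-8&0&1&2&3&4&5&6\\
 \Delta(j)&7&8&1&1&1&1&1&1&-21
\end{array}
\]
The vector $e$ was chosen to make the next lemma true.

\begin{lemma}\label{lem:table}
Let $y,z\in[0,8]$ be distinct. Then $u(y)-u(z)\in I$, and
\[
 e(u(y)-u(z))=\begin{cases}
 \phantom{-}1&\text{if } y\geq2,\ z=0,\quad\text{or}\quad y\leq1,\ z=2,\\
 -1&\text{if } y\geq2,\ z=1,\quad\text{or}\quad y\leq1,\ z=3,\\
 \phantom{-}0&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
If $y,z\geq2$ or $y,z\leq1$, then $0<|u(y)-u(z)|\leq7$, and $e$ vanishes on this range. If $y\geq2$, the difference lies in $[15,21]$ for $z=0$ and in $[8,14]$ for $z=1$. Finally, as $z$ runs through $2,\dots,8$, the difference runs through $-15,-16,\dots,-21$ for $y=0$ and through $-8,-9,\dots,-14$ for $y=1$.
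\end{proof}

\subsection{The exponents}

We parametrise the nine residue classes modulo $9$ by
\[
 \iota_y(n)=\begin{cases}9n+y&\text{if }y\in[0,1],\\ 9(n-5)+y&\text{if }y\in[2,8],\end{cases}
 \qquad n\in\Z.
\]
Define sequences $\epsilon_k\colon\Z\to\Z$ recursively by $\epsilon_0=0$ and
\begin{equation}\label{eq:recursion}
 \epsilon_{k+1}(\iota_y(n))=\begin{cases}
 \epsilon_k(n)+\Delta(n+4)&\text{if }y\in\{0,2\},\\
 \epsilon_k(n)&\text{otherwise.}
 \end{cases}
\end{equation}
Let $\mathcal N$ be the additive group of all $9$-periodic sequences $\nu\colon\Z\to\Z$ with $\nu(0)=\nu(1)$ and $\nu(2)=\nu(3)$. Put
\[
 \mathcal E_k=\epsilon_k+\mathcal N .
\]

\begin{lemma}\label{lem:exponents}
Let $\epsilon\in\mathcal E_{k+1}$ and $y\in[0,8]$.
\begin{enumerate}[(i)]
\item The sequence $\epsilon\circ\iota_y$ belongs to $\mathcal E_k$.
\item For every $n\in\Z$,
\[
 \sum_{\iota_y(n)<j<\iota_y(n+1)}\epsilon(j)\,e(u(y)-u(j))=\Delta(n).
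\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon_{k+1}+\nu$ with $\nu\in\mathcal N$.

(i) By \eqref{eq:recursion}, the sequence $\epsilon\circ\iota_y-\epsilon_k$ is either the constant $\nu(y)$ or the sequence $n\mapsto\nu(y)+\Delta(n+4)$. Both lie in $\mathcal N$, because $\Delta(4)=\Delta(5)$ and $\Delta(6)=\Delta(7)$.

(ii) By \eqref{eq:recursion} and the definition of $\mathcal N$, for all $t\in\Z$ we have
\begin{equation}\label{eq:twins}
 \epsilon(\iota_0(t))-\epsilon(\iota_1(t))=\Delta(t+4)=\epsilon(\iota_2(t))-\epsilon(\iota_3(t)).
\end{equation}
The range of summation contains exactly one element of each residue class modulo $9$ other than that of $y$. We apply Lemma~\ref{lem:table}.

If $y\leq1$, only $j=9n+2=\iota_2(n+5)$ and $j=9n+3=\iota_3(n+5)$ contribute, with signs $+$ and $-$. By \eqref{eq:twins} the sum is $\Delta(n+9)=\Delta(n)$.

If $y\geq2$, only $j=9(n-4)=\iota_0(n-4)$ and $j=9(n-4)+1=\iota_1(n-4)$ contribute, again with signs $+$ and $-$. By \eqref{eq:twins} the sum is $\Delta(n)$.
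\end{proof}

\subsection{The words}

Fix an admissible triple $(\ba,\bb,\bc)$. For a finite interval $J\subset\Z$, a sequence $\epsilon\colon\Z\to\Z$ and a function $\eta\colon J\to\{0,1\}$, put
\[
 W(J,\epsilon,\eta)=\prod_{j\in J}\bb^{\epsilon(j)}\,\bc^{\eta(j)}\,\ba^{\Delta(j)},
\]
where the factors are ordered from left to right by increasing $j$.

\begin{prop}\label{prop:injective}
If $\epsilon\in\mathcal E_k$ and $|J|\leq9^k$, then the map $\eta\mapsto W(J,\epsilon,\eta)$ is injective.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=0$ the interval has at most one element, and the claim holds because $\bc\neq\id$.

Let $\epsilon\in\mathcal E_{k+1}$, and let $J=[i,i']$ be non-empty with at most $9^{k+1}$ elements. Write $d_j=\bb^{\epsilon(j)}\bc^{\eta(j)}$. Since $\Delta(j)=u(j+1)-u(j)$, we have
\[
 W(J,\epsilon,\eta)=\ba^{-u(i)}\,U\,\ba^{u(i'+1)},
 \qquad\text{where}\quad U=\prod_{j\in J}\ba^{u(j)}d_j\,\ba^{-u(j)} .
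\]
So it suffices to show that the automorphism $U$ determines $\eta$.

Fix $y\in[0,8]$ such that the interval $J_y=\iota_y^{-1}(J)$ is non-empty. By Definition~\ref{def:triple} and Lemma~\ref{lem:table}, every factor of $U$ fixes the vertex $v_{u(y)}$. Its section there is
\[
 \bigl(\ba^{u(j)}d_j\,\ba^{-u(j)}\bigr)\big|_{v_{u(y)}}
 =d_j|_{v_{u(y)-u(j)}}
 =\begin{cases}
 d_j&\text{if }j\equiv y\pmod 9,\\
 \ba^{\epsilon(j)e(u(y)-u(j))}&\text{otherwise.}
 \end{cases}
\]
The section of $U$ at $v_{u(y)}$ is the product of these sections, in the same order. It consists of the elements $d_{\iota_y(n)}$ for $n\in J_y$, together with powers of $\ba$ whose exponents do not depend on $\eta$. By Lemma~\ref{lem:exponents}(ii), the powers of $\ba$ between $d_{\iota_y(n)}$ and $d_{\iota_y(n+1)}$ multiply to $\ba^{\Delta(n)}$. Therefore
\[
 U|_{v_{u(y)}}=\ba^{\kappa}\;W(J_y,\epsilon\circ\iota_y,\eta\circ\iota_y)\;\ba^{\kappa'},
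\]
with integers $\kappa,\kappa'$ that depend only on $J$, $\epsilon$ and $y$.

We have $|J_y|\leq9^k$, and $\epsilon\circ\iota_y\in\mathcal E_k$ by Lemma~\ref{lem:exponents}(i). By induction, $U$ determines $\eta$ on $\iota_y(J_y)$. These sets cover $J$, so $U$ determines $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $k$ with $9^k\geq n$. By Proposition~\ref{prop:injective}, the $2^n$ elements $W([1,n],\epsilon_k,\eta)$ are pairwise distinct. Reduce the exponents of $\bb$ modulo $N$. Each of the $n$ factors then has length at most $(N-1)+1+21$.
\end{proof}

\section{Growth of GGS-groups and their Basilica groups}\label{sec:proofs}

\subsection{Trees of prime power degree}

Here the role of $\bc$ is played by a power of $\bb$.

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
Let $m=p^n$. In both cases $p^{n-1}\geq43$, so the elements $px$ with $x\in I$ are distinct and non-zero in $X$. We first construct a balanced vector $f$ with
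\begin{equation}\label{eq:primary}
 f(1)=1\qquad\text{and}\qquad f(px)=p\,e(x)\quad\text{for all }x\in I .
\end{equation}
Start with these values, put $f(-1)=-1$, and set all other values to $0$. Then the sum of $f$ over the units of $X$ is $0$. If $n=2$, the sum over $pX\setminus\{0\}$ is $0$ as well, and $f$ is balanced.

Suppose now that $p^{n-2}\geq43$. Put $x_{n-1}=p^{n-1}$, and $x_k=p^{n-1}+p^k$ for $k\in[1,n-2]$. Then $x_k\in p^kX\setminus p^{k+1}X$, and as integers
\[
 21<p^{n-2}\leq x_k/p\leq p^{n-2}+p^{n-3}\leq p^{n-1}-\tfrac12p^{n-2}<p^{n-1}-21 .
\]
So $x_k\notin pI$. For each $k\in[1,n-1]$, change the value $f(x_k)$ so that the sum of $f$ over $p^kX\setminus p^{k+1}X$ becomes $0$. The resulting vector is balanced and satisfies \eqref{eq:primary}.

By Proposition~\ref{prop:periodic}, the $\GGS$-group $\langle a,b_f\rangle$ is a $p$-group. Put
\[
 \ba=a^p,\qquad \bb=b_f,\qquad \bc=b_f^{\,p^{n-1}},\qquad v_x=px\in X .
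\]
The automorphism $\bc$ is directed, with vector $p^{n-1}f$. By \eqref{eq:primary}, this vector vanishes on $pI$ but not at $1$. Hence $(\ba,\bb,\bc)$ is admissible, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Multi-GGS-groups}

Let $m=p\geq47$ be a prime, and regard $I$ as a subset of $\F_p\setminus\{0\}$ with $42$ elements.

\begin{lemma}\label{lem:multi}
Let $\lambda\in\F_p\setminus\{0\}$. Suppose that $V$ contains a vector $f$ with $f(\lambda x)=\lambda e(x)$ for all $x\in I$, and a non-zero vector $f'$ that vanishes on $\lambda I$. Then $G_V$ has exponential growth.

Such vectors exist if $\dim V\geq43$ and the restriction map $V\to\F_p^{\lambda I}$ is surjective.
\end{lemma}

\begin{proof}
The triple $(a^\lambda,b_f,b_{f'})$ is admissible with respect to the vertices $v_x=\lambda x$, so Theorem~\ref{thm:criterion} applies. For the last sentence, surjectivity provides $f$, and $f'$ can be any non-zero element of the kernel.
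\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $Z$ be the space of vectors with sum $0$, which has dimension $p-2$. By Proposition~\ref{prop:periodic}, the group $G_V$ is periodic if and only if $V\leq Z$.

(i) Let $f'$ take the value $1$ at $22$, the value $-1$ at $-22$, and the value $0$ elsewhere. Then $V=\langle e_p,f'\rangle$ is a $2$-dimensional subspace of $Z$, and Lemma~\ref{lem:multi} applies with $\lambda=1$.

(ii) Choose a set $C$ of $r$ coordinates such that the restriction map $V\to\F_p^C$ is bijective. Fewer than $(p-1)/42$ coordinates lie outside $C$, and each of them belongs to $\lambda I$ for exactly $42$ values of $\lambda$. Hence $\lambda I\subseteq C$ for some $\lambda\neq0$. Also $r>\frac{41}{42}\cdot46>43$, so Lemma~\ref{lem:multi} applies. The space $V=Z$ is covered by this argument, because $p-2>\frac{41}{42}(p-1)$ for $p>43$.

(iii) Some coordinate lies outside $I$, so the restriction map $\rho\colon Z\to\F_p^I$ is surjective. If $\rho(V)\neq\F_p^I$, then $V$ lies in the preimage of a hyperplane of $\F_p^I$. There are fewer than $p^{42}/(p-1)$ such preimages, and each is a hyperplane of $Z$. The proportion of the $r$-dimensional subspaces of $Z$ that lie in a given hyperplane is
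\[
 \frac{p^{p-2-r}-1}{p^{p-2}-1}\leq p^{-r}.
\]
So Lemma~\ref{lem:multi}, with $\lambda=1$, applies outside a proportion of less than $p^{42-r}/(p-1)$.

For the final statement, note that $Z$ has at most $p^{42(p-2)}$ subspaces of dimension at most $42$. It has at least $p^{t(p-2-t)}$ subspaces of dimension $t=\lfloor(p-2)/2\rfloor$. Thus the proportion of subspaces of dimension at most $42$ tends to $0$, and (iii) gives the result.
\end{proof}

\subsection{Basilica groups and inverted orbits}

Here the Basilica operation supplies the third generator.

\begin{proof}[Proof of Theorem~\ref{thm:basilica}]
Write $b=b_{e_p}$. The groups $\mathcal H_p$ and $\bp_s(\mathcal H_p)$ are $p$-groups by Propositions~\ref{prop:periodic} and~\ref{prop:basperiodic}. Put
\[
 \ba=\beta_0(a)=a,\qquad\bb=\beta_0(b),\qquad\bc=\beta_1(b),\qquad v_x=x0^{s-1},
\]
where the first letter of $v_x$ is taken modulo $p$. We check that this triple is admissible.

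Condition (1) is clear. For every $g\in\Aut(T)$, the automorphism $\beta_{s-1}(g)$ fixes $0^{s-1}$ and has section $\beta_0(g)$ there. Hence $\bb$ fixes $v_x$, with section $\beta_0(b|_x)$. This section is $\bb$ for $x=0$ and $\ba^{e(x)}$ for $x\in I$. Next, $\bc=(\beta_0(b),\id,\dots,\id)$ fixes $v_x$ with trivial section for $x\in I$. It also fixes $v_0=0^s$, and its successive sections along this word are
\[
 \beta_0(b),\ \beta_{s-1}(b),\ \dots,\ \beta_1(b)=\bc .
\]
So the triple is admissible, and Theorem~\ref{thm:criterion} proves (ii).

To prove (i), take $s=2$. Given $n$, choose $k$ with $9^k\geq n$ and put $\epsilon=\epsilon_k$. Reducing the exponents of $b$ modulo $p$, we obtain a word
\[
 g=\prod_{j=1}^n b^{\epsilon(j)}a^{\Delta(j)}
\]
of length at most $(p+20)n$ in $a^{\pm1}$ and $b$. Let $g_j$ be its prefix ending with the factor $b^{\epsilon(j)}$, and let $\eta_j$ be the indicator function of $\{j\}$. Then
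\[
 W([1,n],\epsilon,\eta_j)=\beta_0(g_j)\,\bc\,\beta_0(g_j)^{-1}\,\beta_0(g).
\]
Suppose that $g_i(\overline0)=g_j(\overline0)$. Then $g_i^{-1}g_j$ fixes $\overline0$, so $\beta_0(g_i^{-1}g_j)$ commutes with $\bc$ by Lemma~\ref{lem:commute}. Hence $W([1,n],\epsilon,\eta_i)=W([1,n],\epsilon,\eta_j)$, and Proposition~\ref{prop:injective} gives $i=j$. The inverted orbit of our word therefore has at least $n$ elements.
\end{proof}

\begin{qst}
In a $\GGS$-group of prime degree, all non-trivial powers of the directed generator have non-trivial sections at the same vertices. None of them can serve as $\bc$.

\emph{Does every periodic $\GGS$-group of prime degree have intermediate growth? Does $\mathcal H_p$?}
\end{qst}

\end{document}
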